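\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bbm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\vs}{\varsigma}

\begin{document}
\title{Transient quantum fluctuation theorems\\ and inexact energy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fluctuation theorems of Crooks and Jarzynski hold for a driven quantum system when the work is inferred from two projective energy measurements. The known classification of the generalized measurements that can take their place assumes that the meters remain valid when the energy eigenvalues are varied at will. We remove this assumption. For given initial and final Hamiltonians, we determine all pairs of meters with arbitrary real readings that obey either theorem for all unitary protocols and for an interval of temperatures. The spectra may be degenerate and the Hilbert space infinite-dimensional. The Crooks relation turns out to tolerate errors. Apart from meters with a constant reading, it holds if and only if the errors of both meters follow one distribution that is independent of the reading, and the post-measurement states are equally depolarized versions of the effects. Inexact meters of this kind exist precisely when the two densities of states have a proper common convolution factor. For the Jarzynski equality, the first measurement need not be error-free either. For Hamiltonians with $N$ levels, the Crooks relation at $2N-1$ temperatures implies it at all temperatures, and this number is optimal. As an example, a harmonic oscillator admits inexact meters if and only if its initial and final frequencies are commensurate.
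\end{abstract}

\section{Introduction}\label{S1}
The work done on a small system by an external force varies from run to run. If the system starts in thermal equilibrium, these fluctuations obey two exact laws, however strong the force may be: the Jarzynski equality \cite{J} and the Crooks relation \cite{C}. Their quantum versions \cite{K,Tas,TLH} are reviewed in \cite{EHM,CHT}.

We consider a closed quantum system whose Hamiltonian is taken from $H_0$ to $H_\tau$ by a force protocol $\Lambda$ of duration $\tau$. The initial state is the Gibbs state of $H_0$ at the inverse temperature $\beta$. The backward protocol $\bar\Lambda$ starts from the time-reversed Gibbs state of $H_\tau$ and runs through the time-reversed Hamiltonians in the opposite order. The Crooks relation links the two work distributions,
\begin{equation}
p_\Lambda(dw)=e^{\beta(w-\Delta F)}\,p_{\bar\Lambda}(-dw)\:,
\label{CR}
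\end{equation}
where $e^{-\beta\Delta F}=Z_\tau/Z_0$ and $Z_\vs=\Tr e^{-\beta H_\vs}$ for $\vs=0,\tau$. It implies the Jarzynski equality
\begin{equation}
\langle e^{-\beta w}\rangle=e^{-\beta\Delta F}\:.
\label{JE}
\end{equation}

In the standard derivation, $w$ is the difference between the outcomes of two projective energy measurements. Venkatesh, Watanabe and Talkner \cite{VWT} asked which generalized measurements can be used instead, for all protocols at once. They allowed one measurement operator for each non-degenerate level. They concluded that (\ref{CR}) requires projective measurements and that (\ref{JE}) requires an error-free first measurement.

Ito, Talkner, Venkatesh and Watanabe \cite{ITVW} corrected parts of this analysis and extended it to arbitrary operations labelled by the eigenvalues. In their classification, the Jarzynski equality again needs an error-free first measurement. The Crooks relation admits only projective measurements, which in finite dimensions may be followed by a depolarization. For degenerate spectra they reach this form under an additional universality requirement.

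Both works demand that the measurement operations be independent of the magnitudes of the energy eigenvalues. Errors are then excluded by varying the eigenvalues. This is a strong demand, since a meter built for an oscillator or a spin system has no reason to work after the levels have been displaced independently of each other.

Several other results concern a given spectrum. Gaussian and related measurements obey modified fluctuation relations \cite{WVT}, and corrections also arise for measurements performed with finite resources \cite{DMGHF}. Rubino, Brukner and Manzano \cite{RBM} retain the usual relations for coarse-grained measurements by re-preparing the system and by using readings that depend on the temperature. Hovhannisyan and Imparato \cite{HI} characterized the work measurements that satisfy (\ref{JE}) at all temperatures for a fixed process. If the mean work in thermal states is correct as well, and if the levels and the work values are non-degenerate, they recover the projective scheme.

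Here we solve the problem of \cite{VWT,ITVW} for fixed Hamiltonians. The meters may be tailored to both spectra and may have any real readings, discrete or continuous. They only must not depend on the protocol or on the temperature. Besides the known solutions we find a family of meters that make errors, and we show that there are no others. We also determine how many temperatures are needed to enforce the result in finite dimensions.

Section~\ref{S2} introduces the meters and Section~\ref{S3} the resulting work statistics. The conditions for the two fluctuation theorems are given in Section~\ref{S4} and are illustrated in Section~\ref{S5}. Section~\ref{S6} concludes. The longer proofs are collected in Appendices \ref{A1} to \ref{A4}.

\section{Generalized measurements}\label{S2}
The Hilbert space is separable and has dimension $2\le D\le\infty$. For $\vs=0,\tau$ we write
\begin{equation}
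H_\vs=\sum_{h\in\sigma_\vs}h\,\Pi_\vs(h)\:,\qquad d_\vs(h)=\Tr\Pi_\vs(h)\:,
\end{equation}
and set $\Pi_\vs(h)=0$ for $h$ outside the spectrum $\sigma_\vs$. We refer to $d_\vs$ as the density of states. Throughout, $I$ is a non-empty open interval of positive inverse temperatures on which $Z_0$ and $Z_\tau$ are finite. The degeneracies are then finite. Moreover, the spectra are \emph{left-finite}, which means that only finitely many of their points lie below any given bound.

An energy \emph{meter} is an instrument $\phi_\vs$ on the real line \cite{DL}. It assigns a completely positive map $\phi_\vs(A)$ to each Borel set $A$ of readings, in a countably additive way, and $\phi_\vs(\mathbb R)$ preserves the trace. The operator $\phi_\vs(A)[\rho]$ is the non-normalized post-measurement state, and the effect $E_\vs(A)$ is defined by $\Tr E_\vs(A)\rho=\Tr\phi_\vs(A)[\rho]$. The support $X_\vs$ of $E_\vs$ is the set of possible readings. For a single reading $x$ we write $\phi_\vs(x)$, $E_\vs(x)$ and
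\begin{equation}
v_\vs(x)=\Tr E_\vs(x)\:.
\end{equation}

If the reading $x$ is obtained from the level $h$, the \emph{error} is $\epsilon=h-x$. The set $K_\vs$ of possible errors consists of all $h-x$ with $x$ in the support of the measure $\Tr\Pi_\vs(h)E_\vs(\cdot)$. We call a meter \emph{exact} if $K_\vs$ is a single point $c$. Then $E_\vs(x)=\Pi_\vs(x+c)$, so that the meter is error-free up to an offset. We call it \emph{constant} if $X_\vs$ is a single point.

For discrete readings, the action of a meter on Gibbs states is determined by the positive trace-class operators
\begin{equation}
S_\vs(x,\epsilon)=\phi_\vs(x)\big[\Pi_\vs(x+\epsilon)\big]\:.
\label{S}
\end{equation}
If $0<v_\vs(x)<\infty$, the numbers
\begin{equation}
\nu_\vs(\epsilon|x)=\frac{\Tr S_\vs(x,\epsilon)}{v_\vs(x)}=\frac{\Tr E_\vs(x)\Pi_\vs(x+\epsilon)}{v_\vs(x)}
\label{nux}
\end{equation}
sum to unity. They give the distribution of the error for a known reading when all eigenstates have the same prior weight.

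\section{Work statistics from generalized measurements}\label{S3}
In the forward process, the meter $\phi_0$ gives a reading $x$, the system evolves with the unitary operator $U$ of the protocol, and the meter $\phi_\tau$ gives a reading $y$. The recorded work is $w=y-x$.

As in \cite{ITVW}, the backward process uses the time-reversed meters $\rho\mapsto\theta^\dagger\phi_\vs(A)[\theta\rho\theta^\dagger]\theta$ in the opposite order, where $\theta$ is the time-reversal operator. Its evolution is $\theta^\dagger U^\dagger\theta$ \cite{CHT,AG}, and its work is $x-y$. The operator $\theta$ therefore cancels from all probabilities. With the indicator function $\chi_A$ we define
\begin{align}
P_U(h;A)&=\int\chi_A(y-x)\,\Tr E_\tau(dy)\,U\phi_0(dx)[\Pi_0(h)]\,U^\dagger\:,\\
\bar P_U(h';A)&=\int\chi_A(y-x)\,\Tr E_0(dx)\,U^\dagger\phi_\tau(dy)[\Pi_\tau(h')]\,U\:.
\end{align}
Then $Z_0\,p_\Lambda(dw)=\sum_he^{-\beta h}P_U(h;dw)$ and $Z_\tau\,p_{\bar\Lambda}(-dw)=\sum_{h'}e^{-\beta h'}\bar P_U(h';dw)$. The two fluctuation theorems become
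\begin{align}
\sum_he^{-\beta(h+w)}P_U(h;dw)&=\sum_{h'}e^{-\beta h'}\bar P_U(h';dw)\:,\label{CR2}\\
\sum_h\int e^{-\beta(h+w)}P_U(h;dw)&=\sum_{h'}e^{-\beta h'}d_\tau(h')\:.\label{JE2}
\end{align}

Two positive measures coincide if their Laplace transforms are finite and equal on an open interval. Hence (\ref{JE2}) holds for all $\beta\in I$ if and only if
\begin{align}
&P_U(h;\cdot)\ \text{is concentrated on}\ \sigma_\tau-h\ \text{for every}\ h\:,\label{supp}\\
&\sum_hP_U(h;\{h'-h\})=d_\tau(h')\quad\text{for all real}\ h'\:.\label{JE3}
\end{align}
For discrete work measurements, this is the characterization found in \cite{HI}.

Suppose that (\ref{CR2}) holds for all $\beta\in I$. Then (\ref{supp}) follows, and by symmetry $\bar P_U(h';\cdot)$ is concentrated on $h'-\sigma_0$. Applying the uniqueness of the Laplace transform to (\ref{CR2}) at a single value of $w$, we also obtain
\begin{equation}
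P_U(h;\{h'-h\})=\bar P_U(h';\{h'-h\})\quad\text{for all real}\ h,h'\:.
\label{micro}
\end{equation}
This has the form of the microcanonical fluctuation relation \cite{THM,TMYH}. Unlike in the projective case, each side is a sum over many pairs of readings, and the terms need not agree individually. The main task is to separate them without varying the spectra.

\section{Universal measurements for given spectra}\label{S4}
Every unitary $U$ is generated by some protocol, for instance by a quench to a suitable Hamiltonian followed by a quench to $H_\tau$ \cite{VWT}. We call a pair of meters \emph{universal} for one of the fluctuation theorems if that theorem holds for all unitaries $U$ and all $\beta\in I$. The Hamiltonians $H_0$ and $H_\tau$ are kept fixed.

\subsection{Crooks relation}\label{S41}
Our main result is the following.
\begin{quote}
\emph{Two non-constant meters are universal for the Crooks relation if and only if $X_0$ and $X_\tau$ are left-finite, all effects $E_\vs(x)$ have finite traces, and there are a discrete probability distribution $\nu(\epsilon)$ and real numbers $\alpha_\epsilon$, common to both meters, such that}
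\begin{equation}
\phi_\vs(x)\big[\Pi_\vs(x+\epsilon)\big]=\nu(\epsilon)\Big[\alpha_\epsilon E_\vs(x)+(1-\alpha_\epsilon)\frac{v_\vs(x)}{D}\one\Big]
\label{main}
\end{equation}
\emph{for $\vs=0,\tau$, all $x\in X_\vs$ and all real $\epsilon$. For $D=\infty$, the square bracket is to be replaced by $E_\vs(x)$.}
\end{quote}
The necessity is proved in Appendix~\ref{A2}, where pairs containing a constant meter are also classified.

The sufficiency is seen directly. Equation (\ref{main}) makes the difference
\begin{equation}
\Delta_U(x,y,\epsilon)=\Tr E_\tau(y)US_0(x,\epsilon)U^\dagger-\Tr S_\tau(y,\epsilon)UE_0(x)U^\dagger
\label{Delta}
\end{equation}
vanish identically. In terms of the forward and backward joint probabilities of the two readings, we have
\begin{equation}
Z_0e^{\beta x}p_\Lambda(x,y)-Z_\tau e^{\beta y}p_{\bar\Lambda}(x,y)=\sum_\epsilon e^{-\beta\epsilon}\Delta_U(x,y,\epsilon)=0\:.
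\label{joint}
\end{equation}
Summation over all pairs with $y-x=w$ gives (\ref{CR}).

The trace of (\ref{main}) states that
\begin{equation}
\nu_0(\epsilon|x)=\nu_\tau(\epsilon|y)=\nu(\epsilon)\:.
\label{indep}
\end{equation}
Errors are thus allowed, but their distribution must be the same for all readings of both meters. Because the effects sum to the identity, it follows that
\begin{equation}
d_\vs(h)=\sum_\epsilon\nu(\epsilon)\,v_\vs(h-\epsilon)\:,\qquad\vs=0,\tau\:.
\label{conv}
\end{equation}
In other words, both partition functions contain the factor $\sum_\epsilon\nu(\epsilon)e^{-\beta\epsilon}$.

Conversely, let a probability distribution $\nu$ and non-negative functions $v_0$, $v_\tau$ satisfy (\ref{conv}). For $v_\vs(x)>0$, the operators
\begin{equation}
E_\vs(x)=v_\vs(x)\sum_{\epsilon\in\supp\nu}\nu(\epsilon)\frac{\Pi_\vs(x+\epsilon)}{d_\vs(x+\epsilon)}
\label{effects}
\end{equation}
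sum to the identity and obey (\ref{indep}). We complete them to a meter by re-preparing the system in the normalized effect, as is done for projectors in \cite{RBM}:
\begin{equation}
\phi_\vs(x)[\rho]=\Tr\big(E_\vs(x)\rho\big)\,\frac{E_\vs(x)}{v_\vs(x)}\:.
\label{reprep}
\end{equation}
This meter satisfies (\ref{main}) with $\alpha_\epsilon=1$. We arrive at a criterion that involves only the spectra.
\begin{quote}
\emph{A universal pair of non-constant, inexact meters exists if and only if the densities of states have a factorization (\ref{conv}) in which each of $\nu$, $v_0$ and $v_\tau$ is non-negative and is supported on more than one point.}
\end{quote}

If $\nu$ is concentrated on one point, both meters are exact and have the same offset. Equation (\ref{main}) then maps $\Pi_\vs(h)$ to $\alpha\Pi_\vs(h)+(1-\alpha)d_\vs(h)\one/D$, with $\alpha=1$ for $D=\infty$. For non-degenerate spectra these are the solutions of \cite{ITVW}. Each of the following conditions forces a universal pair of non-constant meters to be of this exact type:
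\begin{enumerate}
\item[(i)] $H_0$ and $H_\tau$ have no non-zero Bohr frequency in common.
\item[(ii)] $D<\infty$, and one meter has at least as many readings as its Hamiltonian has distinct levels.
\item[(iii)] One meter has a single measurement operator for each reading, $\phi_\vs(x)[\rho]=M_x\rho M_x^\dagger$.
\end{enumerate}
Indeed, (\ref{conv}) gives $\sigma_\vs=X_\vs+\supp\nu$. The difference of two errors is therefore a level spacing of both Hamiltonians, which proves (i). For finite sets of real numbers, $|X_\vs+\supp\nu|\ge|X_\vs|+|\supp\nu|-1$, which proves (ii). Case (iii) is treated in Appendix~\ref{A2}. It shows that, for the class of measurements considered in \cite{VWT}, the absence of errors can be derived without varying the eigenvalues.

\subsection{Jarzynski equality}\label{S42}
The first meter enters the Jarzynski equality only through the operators
\begin{equation}
T(\epsilon)=\sum_{h\in\sigma_0}\phi_0(h-\epsilon)\big[\Pi_0(h)\big]\:,
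\label{T}
\end{equation}
which collect all post-measurement states that belong to the same error.
\begin{quote}
\emph{Two meters are universal for the Jarzynski equality if and only if $K_0$ and $X_\tau$ are left-finite, the operators $T(\epsilon)$ are bounded, and one of the following conditions holds for all $\epsilon\in K_0$, all $y\in X_\tau$ and all real $h'$:}
\begin{align}
T(\epsilon)&=t(\epsilon)\one&&\text{and}&d_\tau(h')&=\sum_{\epsilon\in K_0}t(\epsilon)\,v_\tau(h'-\epsilon)\:,\label{J1}\\
E_\tau(y)&=c(y)\one&&\text{and}&d_\tau(h')&=\sum_{\epsilon\in K_0}c(h'-\epsilon)\Tr T(\epsilon)\:.\label{J2}
\end{align}
\end{quote}
Here $t(\epsilon)$ and $c(y)$ are positive numbers, and $c$ vanishes outside $X_\tau$. The proof is given in Appendix~\ref{A3}.

In the case (\ref{J2}), the second reading carries no information about the system. In the case (\ref{J1}), the first meter is unital, up to a weight, for each value of the error separately. The weights must form a convolution factor of the final density of states. No condition is placed on the initial spectrum. The conditions of \cite{ITVW} are recovered for $K_0=\{0\}$.

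\subsection{Finitely many temperatures}\label{S43}
In finite dimensions, an interval of temperatures is more than is needed. Let $H_\vs$ have $N_\vs$ distinct levels.
\begin{quote}
\emph{If $D<\infty$ and the Crooks relation holds for all $U$ at $N_0+N_\tau-1$ different positive temperatures, it holds at all temperatures. For every $N\ge2$ there are Hamiltonians with $N_0=N_\tau=N$ and non-constant meters for which $2N-2$ temperatures do not suffice.}
\end{quote}
Far fewer are needed if the readings are the eigenvalues and the spectra are generic.
\begin{quote}
\emph{If $D<\infty$, $X_\vs=\sigma_\vs$ for $\vs=0,\tau$, and the two Hamiltonians have no non-zero Bohr frequency in common, then two temperatures suffice. One temperature does not suffice if $N_0\ge3$.}
\end{quote}
Both statements are proved in Appendix~\ref{A4}.

\section{Examples}\label{S5}
We first consider a harmonic oscillator that returns to its initial frequency, $H_0=H_\tau=\sum_nn|n\rangle\langle n|$, with energies in units of the level spacing. For any $0<r<1$, equation (\ref{conv}) is solved by
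\begin{equation}
\nu(k)=(1-r)r^k\quad(k\ge0)\:,\qquad v(0)=\frac1{1-r}\:,\qquad v(n)=1\quad(n\ge1)\:.
\label{geom}
\end{equation}
The effects (\ref{effects}) are
\begin{equation}
E(0)=\sum_{k\ge0}r^k|k\rangle\langle k|\:,\qquad E(n)=(1-r)\sum_{k\ge0}r^k|n+k\rangle\langle n+k|\quad(n\ge1)\:.
\label{geomE}
\end{equation}
They describe a counter that misses a geometrically distributed number of quanta and reads zero if it misses them all. Its readings are precisely the eigenvalues, and its mean error $r/(1-r)$ can be arbitrarily large. With the post-measurement states (\ref{reprep}), it nevertheless obeys the Crooks relation exactly, for every protocol and every temperature. The restriction to projective measurements in infinite dimensions \cite{ITVW} therefore depends on the freedom to vary the eigenvalues.

Next let the frequency change from $\omega_0$ to $\omega_\tau$. If $\omega_\tau/\omega_0$ is irrational, condition (i) applies and the meters must be exact. Otherwise $L_0\omega_0=L_\tau\omega_\tau=\Omega$ with positive integers $L_\vs$. Take the effects
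\begin{equation}
|n\rangle\langle n|+|n+L_\vs\rangle\langle n+L_\vs|\:,\qquad(n\bmod2L_\vs)<L_\vs\:,
\end{equation}
in the eigenbasis of $H_\vs$, and let the reading be the energy of the level $n$. These effects satisfy (\ref{indep}) with $\nu(0)=\nu(\hbar\Omega)=1/2$. Hence inexact universal meters exist if and only if the frequency ratio is rational. This pair is an instance of the coarse-grained scheme of \cite{RBM} in which the temperature dependence of the readings cancels from the work.

The result also excludes common detector models. Gaussian meters fail because their readings are not discrete, in agreement with \cite{WVT}. For a photon counter of efficiency $0<\eta<1$, the effect of $k$ counts is
\begin{equation}
\sum_{n\ge k}\binom nk\eta^k(1-\eta)^{n-k}|n\rangle\langle n|\:.
\end{equation}
The distribution (\ref{nux}) is then negative binomial with variance $(k+1)(1-\eta)/\eta^2$, which depends on $k$. No one-to-one calibration of the counts and no choice of post-measurement states can make this counter part of a universal pair for the Crooks relation.

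The effects of a universal meter need not commute with the Hamiltonian. Three spins in a field have the levels $0,1,2,3$ with degeneracies $1,3,3,1$. With unit vectors $u_1$ and $u_2$ in the levels $1$ and $2$, put
\begin{equation}
E(0)=\Pi(0)+\tfrac23\Pi(1)+\tfrac13\Pi(2)+\tfrac13\big(|u_1\rangle\langle u_2|+|u_2\rangle\langle u_1|\big)\:,\qquad E(1)=\one-E(0)\:.
\end{equation}
Both effects are positive and satisfy (\ref{indep}) with $\nu=(\frac14,\frac12,\frac14)$. The meter (\ref{reprep}) is thus universal for cyclic protocols.

In the last example only the Jarzynski equality holds. Let $H_\tau$ be the oscillator of the first example, measured with the effects (\ref{geomE}), and let $H_0$ be arbitrary. For the first measurement choose
\begin{equation}
M_x=\sum_h\sqrt{\nu(h-x)}\;\Pi_0(h)
\end{equation}
with $\nu$ from (\ref{geom}). This is a homogeneous, minimally disturbing measurement in the sense of \cite{WVT}. It gives $T(\epsilon)=\nu(\epsilon)\one$, so that (\ref{J1}) is satisfied although both measurements are erroneous. By (iii), the pair is not universal for the Crooks relation.

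\section{Conclusions}\label{S6}
For given initial and final Hamiltonians, we have determined all pairs of energy meters that obey the Crooks relation or the Jarzynski equality for every protocol and an interval of temperatures. Measurement errors are compatible with both theorems, and the densities of states decide which errors can occur. For the Crooks relation, the error distribution must be a convolution factor of both densities of states, and the post-measurement states must have the form (\ref{main}). For the Jarzynski equality, only the final density of states has to factorize. The earlier restrictions to error-free measurements survive for generic spectra in the case of the Crooks relation, but they fail for the harmonic oscillator.

We have assumed that the backward process uses the time-reversed forward meters and that the two meters share no memory. The results concern the exact validity of the theorems. How close a meter must be to the form (\ref{main}) when the Crooks relation holds only approximately remains open.

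\appendix
\section{Identities valid for all unitaries}\label{A1}
We call an operator \emph{scalar} if it is a multiple of $\one$. For positive bounded operators $A$ and $B$, let
\[
f_{A,B}(U)=\|A^{1/2}UB^{1/2}\|_2^2\:,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This equals $\Tr AUBU^\dagger$ if $A$ or $B$ is of trace class. We need two facts, which are variants of lemmas in \cite{ITVW}.
\begin{enumerate}
\item[(a)] If $f_{A,B}$ is finite and constant, then $A$ or $B$ is scalar.
\item[(b)] Let $E,E'$ be positive, bounded and non-scalar, and let $S,S'$ be positive and of trace class. If $\Tr E'USU^\dagger=\Tr S'UEU^\dagger$ for all $U$, then $S=aE+c\one$ and $S'=aE'+c'\one$ with real numbers $a$, $c$, $c'$.
\end{enumerate}

For a projector $P$ of finite rank at least two, let $C_P=PCP-P\,\Tr(PCP)/\Tr P$ be the traceless part of the compression of $C$. If $Q\ge P$, then $(C_Q)_P=C_P$. An operator $C$ is scalar if and only if $C_P=0$ for all $P$.

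Suppose that $f_{A,B}$ and $f_{A',B'}$ are finite and differ by a constant. Let $V$ be a unitary on the range of $P$, extended by zero, and put $U_\pm=V\pm(\one-P)$. The parallelogram law gives
\begin{equation}
\tfrac12\big[f_{A,B}(U_+)+f_{A,B}(U_-)\big]=\Tr AVBV^\dagger+\|A^{1/2}(\one-P)B^{1/2}\|_2^2\:.
\end{equation}
Up to a finite constant, the right-hand side equals $\Tr A_PVB_PV^\dagger$. Hence $\Tr A_PVB_PV^\dagger-\Tr A'_PVB'_PV^\dagger$ does not depend on $V$.

The representation $C\mapsto VCV^\dagger$ on the traceless matrices is irreducible and non-trivial. By Schur orthogonality, its matrix elements together with the constant function are linearly independent. Therefore
\begin{equation}
A_P\otimes B_P=A'_P\otimes B'_P\:.
\label{tensor}
\end{equation}

For (a), take $A'=B'=0$. If neither $A$ nor $B$ were scalar, both $A_P$ and $B_P$ would be non-zero for a sufficiently large $P$, contradicting (\ref{tensor}).

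For (b), choose $P_0$ with $E_{P_0}\ne0$ and $E'_{P_0}\ne0$. For $P\ge P_0$, the equation $E'_P\otimes S_P=S'_P\otimes E_P$ implies $S_P=a_PE_P$ and $S'_P=a_PE'_P$ with a real $a_P$. Compression to $P_0$ shows that $a_P=a$ is independent of $P$. Thus $S-aE$ and $S'-aE'$ are scalar.

\section{Crooks relation}\label{A2}
\subsection{Readings and errors are discrete}\label{A21}
We first show that (\ref{supp}), if valid for all $U$, implies
\begin{equation}
X_\tau+K_0\subset\sigma_\tau\:.
\label{incl1}
\end{equation}
Let $y\in X_\tau$, let $x$ lie in the support of $\Tr\Pi_0(h)E_0(\cdot)$, and suppose that $h-x+y\notin\sigma_\tau$. The spectrum is closed, so there are open neighbourhoods $A$ of $x$ and $B$ of $y$ such that $h-A+B$ does not meet $\sigma_\tau$. By (\ref{supp}),
\[
\Tr E_\tau(B)\,U\phi_0(A)[\Pi_0(h)]\,U^\dagger=0\quad\text{for all}\ U\:.
\]
However, $E_\tau(B)$ and $\phi_0(A)[\Pi_0(h)]$ are positive and non-zero. Choose $U$ to map an eigenvector of the second operator with positive eigenvalue to a vector outside the kernel of the first. The trace is then positive, which is a contradiction.

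For the rest of this appendix, let the pair be universal for the Crooks relation. The backward process gives in the same way
\begin{equation}
X_0+K_\tau\subset\sigma_0\:.
\label{incl2}
\end{equation}
Each of the four non-empty sets $X_\vs$ and $K_\vs$ thus lies in a translate of a spectrum and is left-finite. In particular, both meters are discrete and $E_\vs(x)\ne0$ for all $x\in X_\vs$.

Put $\ell_\vs=\min X_\vs$, $m_\vs=\min K_\vs$ and $g_\vs=\min\sigma_\vs$. If the ground level of $H_0$ can produce the reading $x$ with the error $\epsilon$, then (\ref{incl2}) gives
\begin{equation}
\ell_0+m_0\le x+\epsilon=g_0\le\ell_0+m_\tau\:.
\end{equation}
Hence $m_0\le m_\tau$, and by symmetry $m_0=m_\tau\equiv m$. Both inequalities are therefore equalities, so the ground level always produces the lowest reading. With $G_\vs=\Pi_\vs(g_\vs)$ we have
\begin{equation}
g_\vs=\ell_\vs+m\:,\qquad E_\vs(\ell_\vs)G_\vs=G_\vs\:,\qquad E_\vs(x)G_\vs=0\quad(x>\ell_\vs)\:.
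\label{ground}
\end{equation}

It follows that \emph{no effect of a non-constant meter is scalar}. For $x>\ell_\vs$ the effect is non-zero and has a kernel. The effect $E_\vs(\ell_\vs)$ has the eigenvalue $1$ and differs from $\one$.

\subsection{Induction on the error}\label{A22}
Let both meters be non-constant. On either side of (\ref{micro}), the readings have the form $x=h-\epsilon'$ and $y=h'-\epsilon'$. With (\ref{Delta}), this relation therefore reads
\begin{equation}
\sum_{\epsilon'}\Delta_U(h-\epsilon',h'-\epsilon',\epsilon')=0\quad\text{for all real}\ h,h'\:.
\label{sum}
\end{equation}
The quantity $\Delta_U(x,y,\epsilon')$ vanishes unless $x\in X_0$, $y\in X_\tau$ and $\epsilon'\in K_0\cup K_\tau$, so the sum is finite.

We go through the left-finite set $K_0\cup K_\tau$ in increasing order. Fix $\epsilon$ in this set, and assume that $\Delta_U(x,y,\epsilon')=0$ for all $\epsilon'<\epsilon$ and all $x$, $y$, $U$. Call $(x,y)\in X_0\times X_\tau$ a \emph{boundary pair} if $x=\ell_0$ or $y=\ell_\tau$.

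For a boundary pair, put $h=x+\epsilon$ and $h'=y+\epsilon$ in (\ref{sum}). The terms with $\epsilon'<\epsilon$ vanish by assumption. Those with $\epsilon'>\epsilon$ vanish because one reading falls below its minimum. Thus
\begin{equation}
\Delta_U(x,y,\epsilon)=0\quad\text{for all boundary pairs and all}\ U\:.
\label{boundary}
\end{equation}

We apply fact (b) of Appendix~\ref{A1} to each boundary pair. The coefficients in $S=aE+c\one$ are unique when $E$ is non-scalar, and every boundary pair shares a member with $(\ell_0,\ell_\tau)$. Hence there is a single number $a_\epsilon$ such that
\begin{equation}
S_\vs(x,\epsilon)=a_\epsilon E_\vs(x)+c_\vs(x)\one\quad\text{for}\ \vs=0,\tau\ \text{and all}\ x\in X_\vs\:.
\label{affine}
\end{equation}
It remains to determine the numbers $c_\vs(x)$, whose dependence on $\epsilon$ we suppress.

\emph{Finite dimension.} Inserting (\ref{affine}) into (\ref{boundary}) gives $c_0(x)v_\tau(y)=c_\tau(y)v_0(x)$ for all boundary pairs. So $c_\vs(x)=b_\epsilon v_\vs(x)/D$ with a common number $b_\epsilon$.

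\emph{Infinite dimension.} We show that all $c_\vs(x)$ vanish, and we put $b_\epsilon=0$. If $a_\epsilon=0$, this is clear because $S_\vs(x,\epsilon)$ is of trace class. Otherwise
\begin{equation}
E_\vs(x)=a_\epsilon^{-1}S_\vs(x,\epsilon)+\kappa_\vs(x)\one\:,\qquad\kappa_\vs(x)=-c_\vs(x)/a_\epsilon\:,
\label{kappa}
\end{equation}
and $\Tr S_\vs(x,\epsilon)>0$ since the effects are non-scalar. Now (\ref{boundary}) gives
\[
\kappa_\tau(y)\Tr S_0(x,\epsilon)=\kappa_0(x)\Tr S_\tau(y,\epsilon)
\]
for all boundary pairs. Either all $\kappa_\vs(x)$ vanish or none does.

The number $\kappa_\vs(x)$ is the limit of the expectation values of $E_\vs(x)$ along an orthonormal sequence. Consequently $\kappa_\vs(x)\ge0$, and $\kappa_\vs(\ell_\vs)+\kappa_\vs(x)\le1$ for $x>\ell_\vs$. Suppose that all $\kappa_\vs(x)$ are positive, and take the expectation value of (\ref{kappa}) in a ground state, using (\ref{ground}). For $x>\ell_\vs$ the left-hand side is $0$, which requires $a_\epsilon<0$. For $x=\ell_\vs$ it is $1$, which then requires $\kappa_\vs(\ell_\vs)\ge1$. This contradicts $\kappa_\vs(\ell_\vs)+\kappa_\vs(x)\le1$.

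In both cases, (\ref{affine}) with these values of $c_\vs(x)$ gives $\Delta_U(x,y,\epsilon)=0$ for \emph{all} pairs of readings. This completes the induction.

By (\ref{ground}), $S_\vs(\ell_\vs,m)\ne0$. For $D=\infty$ this implies $a_m\ne0$, so all effects are of trace class. In any dimension, put $\nu(\epsilon)=a_\epsilon+b_\epsilon$ on $K_0\cup K_\tau$ and $\nu(\epsilon)=0$ elsewhere. Then $\Tr S_\vs(x,\epsilon)=\nu(\epsilon)v_\vs(x)$, and $\nu$ is a probability distribution by (\ref{nux}). Where $\nu(\epsilon)=0$, the positive operator $S_\vs(x,\epsilon)$ vanishes. Elsewhere we set $\alpha_\epsilon=a_\epsilon/\nu(\epsilon)$. This proves (\ref{main}).

\subsection{Constant meters}
Let $\phi_0$ be constant; the other case is symmetric. Every pair of readings is then a boundary pair. The argument leading to (\ref{boundary}), together with (\ref{joint}), shows that universality is equivalent to the discreteness of $\phi_\tau$ and $\Delta_U\equiv0$. The latter condition reads
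\begin{equation}
\Tr E_\tau(y)US_0(\ell_0,\epsilon)U^\dagger=\Tr E_\tau(y)\Pi_\tau(y+\epsilon)\quad\text{for all}\ y,\ \epsilon,\ U\:.
\end{equation}

If $\phi_\tau$ is constant too, this says that $d_0(\ell_0+\epsilon)=d_\tau(\ell_\tau+\epsilon)$ for all $\epsilon$. The two spectra must then be translates of each other, with equal degeneracies.

If $\phi_\tau$ is not constant, fact (a) shows that $S_0(\ell_0,\epsilon)$ is scalar. The necessary and sufficient conditions are then
\begin{equation}
D<\infty\:,\qquad\phi_0(\ell_0)[\Pi_0(h)]=\frac{d_0(h)}{D}\one\:,\qquad\nu_\tau(\epsilon|y)=\frac{d_0(\ell_0+\epsilon)}{D}\:.
\end{equation}
The post-measurement states of $\phi_\tau$ are arbitrary in both cases.

\subsection{One measurement operator per reading}
We prove statement (iii) of Section~\ref{S41} and drop the index $\vs$. Let $M=M_\ell$ and $E=E(\ell)=M^\dagger M$. Let $B_\epsilon$ denote the square bracket in (\ref{main}) for $x=\ell$. By (\ref{ground}),
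\begin{equation}
\nu(m)\|B_m\|=\|MGM^\dagger\|=\|GEG\|=1\:.
\end{equation}
It suffices to show that $\|B_m\|=1$, because then $\nu(m)=1$. For $D=\infty$ this follows from $B_m=E$.

For $D<\infty$, the highest level is $\max X+\max\supp\nu$ and cannot produce the reading $\ell$. The extreme eigenvalues of $E$ are therefore $0$ and $1$. With $u=v(\ell)/D$, the positivity of $B_\epsilon$ gives $-u/(1-u)\le\alpha_\epsilon\le1$ on $\supp\nu$. Summing (\ref{main}) over $\epsilon$, we find
\[
MM^\dagger=\bar\alpha E+(1-\bar\alpha)u\one\:,\qquad\bar\alpha=\sum_\epsilon\nu(\epsilon)\alpha_\epsilon\:.
\]
Since $MM^\dagger$ and $E$ have the same spectrum, $\bar\alpha=\pm1$.

If $\bar\alpha=1$, all $\alpha_\epsilon$ equal $1$ and $B_m=E$. If $\bar\alpha=-1$, the largest eigenvalue of $MM^\dagger$ is $2u=1$. Then $\alpha_\epsilon\ge-1$, so all $\alpha_\epsilon$ equal $-1$ and $B_m=\one-E$. In both cases $\|B_m\|=1$.

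\section{Jarzynski equality}\label{A3}
Let the pair be universal for the Jarzynski equality. By (\ref{incl1}), $X_\tau$ and $K_0$ are left-finite. For $\beta\in I$ define
\begin{equation}
A(\beta)=\sum_{y\in X_\tau}e^{-\beta y}E_\tau(y)\:,\qquad B(\beta)=\sum_{\epsilon\in K_0}e^{-\beta\epsilon}\,T(\epsilon)\:.
\end{equation}
The operator $A(\beta)$ is non-zero, and it is bounded because $X_\tau$ is bounded below.

Let $B$ be any finite partial sum, over $\epsilon$ and $h$, of the series for $B(\beta)$. Equation (\ref{JE2}) gives $\Tr A(\beta)UBU^\dagger\le Z_\tau$ for all $U$. Since $U$ can map the leading eigenvector of $B$ to any unit vector, $\|A(\beta)\|\,\|B\|\le Z_\tau$. The increasing partial sums therefore converge strongly, and $B(\beta)$ and all $T(\epsilon)$ are bounded. By monotone convergence, (\ref{JE2}) becomes
\begin{equation}
f_{A(\beta),B(\beta)}(U)=Z_\tau\quad\text{for all}\ U\:.
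\end{equation}

By fact (a), $A(\beta)$ or $B(\beta)$ is scalar at each $\beta\in I$. One of these alternatives holds for uncountably many $\beta$; suppose that it is the second. For any unit vectors $u$ and $u'$, the Laplace transforms $\langle u|B(\beta)|u\rangle$ and $\langle u'|B(\beta)|u'\rangle$ are analytic on $I$ and agree on an uncountable set. They thus agree on $I$, and so do their coefficients. Hence every $T(\epsilon)$ is scalar. In the same way, the first alternative implies that every $E_\tau(y)$ is scalar.

Finally, for discrete $X_\tau$ and $K_0$, conditions (\ref{supp}) and (\ref{JE3}) are together equivalent to
\begin{equation}
\sum_{\epsilon\in K_0}f_{E_\tau(h'-\epsilon),\,T(\epsilon)}(U)=d_\tau(h')\quad\text{for all real}\ h'\:.
\end{equation}
For scalar $T(\epsilon)$ this is the second equation of (\ref{J1}), and for scalar $E_\tau(y)$ it is the second equation of (\ref{J2}). This proves both necessity and sufficiency.

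\section{Finitely many temperatures}\label{A4}
\subsection{Upper bounds}
Let $D<\infty$. We use the following consequence of Rolle's theorem: a real linear combination of $n$ exponentials in $\beta$ that has $n$ distinct real zeros vanishes identically.

Assume (\ref{CR2}) for all $U$ at $N_0+N_\tau-1$ positive values of $\beta$. Let $P$ and $\bar P$ be the averages of $P_U$ and $\bar P_U$ over the Haar measure. The average of $\Tr EUSU^\dagger$ is $\Tr E\,\Tr S/D$, and therefore
\begin{equation}
\sum_hP(h;A)=\sum_{h'}\bar P(h';A)=\frac1D\int\chi_A(y-x)\,\Tr E_\tau(dy)\,\Tr E_0(dx)\equiv Q(A)\:.
\end{equation}
The averaged relation (\ref{CR2}) thus also holds at $\beta=0$.

Let $p_h$ and $\bar p_{h'}$ be the densities of $P(h;\cdot)$ and $\bar P(h';\cdot)$ with respect to $Q$. For $Q$-almost every $w$, the function
\[
\sum_hp_h(w)e^{-\beta(h+w)}-\sum_{h'}\bar p_{h'}(w)e^{-\beta h'}
\]
has $N_0+N_\tau$ zeros and at most $N_0+N_\tau$ terms, so it vanishes identically. In particular, $P(h;\cdot)$ is concentrated on $\sigma_\tau-h$, and $Q$ is concentrated on a finite set.

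The inequality $\Tr EUSU^\dagger\le\Tr E\,\Tr S$ gives $P_U\le DP$ and $\bar P_U\le D\bar P$. For each $U$, relation (\ref{CR2}) therefore involves finitely many values of $w$, and only exponents in $\sigma_\tau$ occur. At each $w$, the difference of its two sides has at most $N_\tau$ terms and at least $N_0+N_\tau-1\ge N_\tau$ zeros. Hence (\ref{CR2}) holds for all $\beta$.

Now let $X_\vs=\sigma_\vs$, and let there be no common Bohr frequency. The work then determines both readings. The Crooks relation at $\beta$ is thus equivalent to $\sum_\epsilon e^{-\beta\epsilon}\Delta_U(x,y,\epsilon)=0$ for all $x$ and $y$. The Haar average of this equation states that
\begin{equation}
\gamma_\vs(x,\beta)=\sum_\epsilon\nu_\vs(\epsilon|x)\,e^{-\beta\epsilon}
\label{gamma}
\end{equation}
has the same value for all readings of both meters.

The lowest reading has only errors $\epsilon\ge0$, and the highest has only errors $\epsilon\le0$. The common value is therefore $1$. If this holds at two positive values of $\beta$, then $\gamma_\vs(x,\cdot)$ equals $1$ at three points, including $\beta=0$. But $\gamma_\vs(x,\cdot)$ is strictly convex unless the error vanishes. So both meters are error-free, and the remaining condition $\Delta_U(x,y,0)=0$ does not contain $\beta$.

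\subsection{Lower bounds}
For meters of the form (\ref{reprep}),
\[
e^{\beta x}\phi_\vs(x)[e^{-\beta H_\vs}]=\gamma_\vs(x,\beta)\,E_\vs(x)\:.
\]
They obey the Crooks relation for all $U$ at any $\beta$ at which (\ref{gamma}) has a common value for all readings of both meters. This is the mechanism behind the temperature-dependent readings of \cite{RBM}.

For $N\ge2$, define positive integers $c_j$ by
\begin{equation}
F(q)=\prod_{k=1}^{2N-1}(1-kq)=\sum_{j=0}^{2N-1}(-1)^jc_jq^j\:.
\end{equation}
Let $H_0=H_\tau$ have the levels $2i$, $i=0,\dots,N-1$, with degeneracies $d(2i)=c_{2i}+c_{2i+1}$. At both ends use the meter (\ref{reprep}) with the two readings $0$ and $-1$ and the effects
\begin{equation}
E(0)=\sum_i\frac{c_{2i}}{d(2i)}\Pi(2i)\:,\qquad E(-1)=\sum_i\frac{c_{2i+1}}{d(2i)}\Pi(2i)\:.
\end{equation}
Since $F(1)=0$, both effects have the same trace $v$, and $\gamma(0,\beta)-\gamma(-1,\beta)=F(e^{-\beta})/v$. The Crooks relation thus holds for all $U$ at the $2N-2$ values $\beta=\ln2,\dots,\ln(2N-1)$. However, the reading $0$ has even errors and the reading $-1$ has odd errors. Condition (\ref{indep}) fails, and the pair is not universal.

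For the second statement of Section~\ref{S43}, fix $\beta$ and three levels $h_1<h_2<h_3$ of $H_0$. Choose $s,s'\in(0,1)$ with
\begin{equation}
s\,d_0(h_1)\big(e^{\beta(h_2-h_1)}-1\big)=s'\,d_0(h_3)\big(1-e^{-\beta(h_3-h_2)}\big)\:,
\end{equation}
and put
\begin{align*}
E_0(h_1)&=(1-s)\Pi_0(h_1)\:,\qquad E_0(h_3)=(1-s')\Pi_0(h_3)\:,\\
E_0(h_2)&=\Pi_0(h_2)+s\,\Pi_0(h_1)+s'\,\Pi_0(h_3)\:.
\end{align*}
Let all other effects of both meters be the spectral projectors, and use (\ref{reprep}). Then $\gamma_\vs(x,\beta)=1$ for all readings, so the Crooks relation holds at this temperature. The first meter is not error-free, and by the result of the preceding subsection the relation fails at every other temperature for some $U$.

\end{document}
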